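\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\emin}{\underline{e}}
\newcommand{\emax}{\overline{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Quadratic Laurent Series with Arbitrarily Small Escape of Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

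\begin{document}
\begin{abstract}
Kemarsky, Paulin and Shapira proved that a positive proportion of the mass escapes when a quadratic Laurent series over $\F_q$ is multiplied by growing powers of an irreducible polynomial. Soffer Aranov and Robertson found this proportion to be exactly $\frac2p$ for the $p$-Cantor sequence, and conjectured that the \textit{maximal} and the \textit{generic} escape of mass are always full.

Here it is shown that, as $q$ varies, the escape of mass takes arbitrarily small values in every characteristic. In characteristic two, so do the maximal and the generic escape of mass: for every $N\ge2$, there is a quadratic irrational whose escape of mass is exactly $\frac1N$ and whose maximal and generic escape of mass are exactly $\frac2N$. The proofs rest on a formula for these quantities that is valid for every quadratic irrational.
\end{abstract}
\maketitle
\tableofcontents

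\section{Introduction}
\noindent If $\alpha$ is a real quadratic irrational and $p$ is a prime, then each number $p^k\alpha$ has an eventually periodic continued fraction. Aka and Shapira \cite{AS} proved that the corresponding closed geodesics equidistribute as $k\to\infty$. In particular, very large partial quotients account for a negligible share of the period. Over function fields this share is never negligible, and the subject of this paper is how small it can be.

\subsection{Escape of Mass in $\F_q(\!(t^{-1})\!)$}\hfill\\
\noindent Throughout, $q$ is a power of a prime $p$, $P\in\F_q[t]$ is irreducible of degree $d$, and $\Theta\in\F_q(\!(t^{-1})\!)$ is a quadratic irrational.

\begin{definition}
Let $A_{k,1},\dots,A_{k,\ell_k}$ be a period of the continued fraction of $P^k\Theta$. For real $n\ge0$, put
\[
e_{k,n}=e_{k,n}(\Theta,P):=\frac{\sum_{i=1}^{\ell_k}\max\{\deg A_{k,i}-n,0\}}{\sum_{i=1}^{\ell_k}\deg A_{k,i}}.
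\]
The \textbf{escape of mass} and the \textbf{maximal escape of mass} are
\[
\emin(\Theta,P):=\lim_{n\to\infty}\liminf_{k\to\infty}e_{k,n},\qquad
\emax(\Theta,P):=\lim_{n\to\infty}\limsup_{k\to\infty}e_{k,n}.
\]
The \textbf{generic escape of mass} is said to equal $c$ if, for all sufficiently large $n$ and every $\varepsilon>0$, the set $\{k:|e_{k,n}-c|<\varepsilon\}$ has density one.
\end{definition}

\noindent Kemarsky, Paulin and Shapira \cite[Theorem 1]{KPS} proved that $\emin(\Theta,P)>0$, with an explicit constant depending on $\Theta$ and $P$; see \cite{PS} for the formulation by continued fractions. They conjectured that $\emin(\Theta,P)=1$ \cite[Conjecture 6]{KPS}. Nesharim, Shapira and Soffer Aranov \cite{NSS} refuted this by showing that the Thue--Morse series over $\F_2$ has escape of mass $\frac23$ for $P=t$. Odd characteristic was treated by Soffer Aranov and Robertson, using the number wall constructed in \cite{AR2}.

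\begin{theorem}[{\cite[Theorems 1.18, 1.23 and 1.30]{AR}}]\label{thm:AR}
Let $p$ be odd and let $\Theta_p=(t^2+1)^{-1/2}$ be the $p$-Cantor series. Then $\emin(\Theta_p,t)=\frac2p$, whereas the maximal and the generic escape of mass both equal $1$.
\end{theorem}

\noindent The Thue--Morse series also has maximal and generic escape of mass $1$. In both examples, then, mass is retained only along a sparse set of exponents $k$. This suggested a repair of the conjecture.

\begin{conjecture}[{\cite[Conjectures 1.24 and 1.33]{AR}}]\label{conj:AR}
For every $\Theta$ and every $P$, the maximal and the generic escape of mass both equal $1$.
\end{conjecture}

\subsection{Main Results}\hfill\\
\noindent The main theorem shows that, in each characteristic, the value $\frac2p$ can be replaced by arbitrarily small ones. It also shows that Conjecture \ref{conj:AR} is false even if one asks only for a positive absolute lower bound in place of $1$.

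\begin{theorem}\label{thm:main}\hfill
\begin{enumerate}
\item For every integer $N\ge2$, there is a finite field $\F_q$ of characteristic two with the following property. For every irreducible $P\in\F_q[t]$, some quadratic irrational $\Theta$ satisfies
\[
\emin(\Theta,P)=\frac1N,\qquad \emax(\Theta,P)=\frac2N,
\]
and has generic escape of mass $\frac2N$.
\item Let $p$ be odd, let $N$ be a power of two that is sufficiently large in terms of $p$, and let $q\equiv\pm1\pmod N$. For every irreducible $P\in\F_q[t]$, some quadratic irrational $\Theta$ satisfies
\[
\emin(\Theta,P)=\min\left\{\frac2N,\frac8{pN}\right\}.
\]
\item For every $q$ and every irreducible $P\in\F_q[t]$, some $\Theta$ satisfies $\emin(\Theta,P)\le\frac2{q+1}$. If $q$ is even, some $\Theta$ satisfies $\emax(\Theta,P)\le4q^{-1/3}$.
\end{enumerate}
\end{theorem}

\noindent Theorem \ref{thm:main} is deduced from one general result and two explicit computations.

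\subsubsection{\textbf{A Formula for Every Quadratic Irrational}}\hfill\\
\noindent Let $\Bbbk$ be an algebraic closure of $\F_q$ and let $C$ be the smooth projective curve with function field $\Bbbk(t,\Theta)$. Two points of $C$ lie above $t=\infty$: the point $\infty_+$ given by the Laurent expansion, and its conjugate $\infty_-$.

\begin{theorem}\label{thm:general}
There is a function $\E:(0,\infty)\to[0,1]$, depending only on $P$ and the field $\F_q(t,\Theta)$, such that $\E(px)=\E(x)$ and the following hold.
\begin{enumerate}
\item There is $n_0$ such that, for all $n\ge n_0$, $k\ge1$ and $x>0$,
\[
e_{k,n}\le\E(k)\qquad\text{and}\qquad\lim_{j\to\infty}e_{\lfloor xp^j\rfloor,n}=\E(x).
\]
\item One has $\emin(\Theta,P)=\min\E$ and $\emax(\Theta,P)=\sup\E$. If $\E=c$ almost everywhere, then the generic escape of mass equals $c$.
\item Suppose that $f\in\Bbbk(C)$, $N\ge1$ and $\nu>0$ satisfy
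\begin{equation}\label{eqn:unit}
\operatorname{div}f=N(\infty_+-\infty_-),\qquad \ord_v(f-1)\ge\nu\ord_v(P)\ \text{ at every zero $v\in C$ of $P$}.
\end{equation}
Then $\emin(\Theta,P)\ge\dfrac{4\nu d}{pN}$.
\end{enumerate}
\end{theorem}

\noindent The bound in (3) is sharp in every characteristic. The known values $\frac23$ and $\frac2p$ are both cases of equality (Remark \ref{rem:known}).

\subsubsection{\textbf{Escape of Mass on Conics}}\hfill\\
\noindent The first family contains the fields generated by the $p$-Cantor and Thue--Morse series.

\begin{theorem}\label{thm:conic}
Suppose that $X^2-bX+c\in\F_q[X]$ has distinct nonzero roots, and let $N$ be the multiplicative order of their ratio. Let $\Theta\in\F_q(\!(t^{-1})\!)$ satisfy $\Theta^2-(t+b)\Theta+c=0$. Then $\emin(\Theta,t)\le\frac2N$. If $N\ge4$, then
\[
\emin(\Theta,t)\ge\min\left\{\frac2N,\frac8{pN}\right\},
\]
with equality if $p\le3$ or if the order of $p$ modulo $N$ exceeds $4\sqrt N$.
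\end{theorem}

\subsubsection{\textbf{Maximal and Generic Escape of Mass on Elliptic Curves}}\hfill\\
\noindent Let $q$ be even. For $a\in\F_q^\times$, define
\[
w_a:=\frac at+\frac1{t+1},\qquad \Psi_a:=\sum_{i\ge0}w_a^{2^i}\in\F_q(\!(t^{-1})\!).
\]
Then $\Psi_a^2+\Psi_a=w_a$, and $\Psi_a$ is irrational because $w_a$ has a simple pole.

\begin{theorem}\label{thm:elliptic}
Let $M$ be the order of the point $R=(1,0)$ on the elliptic curve
\[
C_a:\quad Y^2+XY=X(X+1)(X+a).
\]
Then $\emin(\Psi_a,t)=\frac2M$. The maximal and the generic escape of mass both equal $\frac4M$ if $M$ is even, and both equal $\frac3M$ if $M$ is odd.
\end{theorem}

\noindent By Theorem \ref{thm:general}(1), this is uniform in the exponent. For \textit{every} $k\ge1$, partial quotients of degree at most $n_0$, together with the first $n_0$ units of degree of the others, make up a proportion at least $1-\frac4M$ of the total degree of the period of $t^k\Psi_a$. As a small example, $a\in\F_4\setminus\F_2$ gives $M=6$.

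\begin{remark}
In Theorem \ref{thm:main}, the constant field grows as the escape of mass decreases. Two questions are not settled here: whether $\inf_\Theta\emin(\Theta,P)=0$ over one fixed finite field, and whether the maximal escape of mass can be arbitrarily small in odd characteristic.
\end{remark}

\subsubsection{\textbf{Structure of Paper}}\hfill\\
\noindent Section \ref{sec:height} encodes the continued fractions of all the $P^k\Theta$ in one function of two real variables, and Section \ref{sec:general} derives Theorem \ref{thm:general} from it. Section \ref{sec:cells} studies this function by means of a cross-ratio. The remaining theorems are proved in Section \ref{sec:comp}.

Several ideas are borrowed. The observation that Frobenius keeps the periods short, and thereby forces escape of mass, is from \cite{KPS}. The function of Section \ref{sec:height} is a variant of the syzygy gap fractals of Han \cite{Han} and Teixeira \cite{T}. The two operations of Section \ref{sec:cells} are versions, for four points, of the reflections and magnifications of Monsky and Teixeira \cite{MT,T}. The link between continued fractions and multiples of a point on an elliptic curve is classical; see \cite{vdP}.

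\section{The Height Function}\label{sec:height}

\subsection{The Gap of a Bundle}\hfill\\
\noindent Let $Z$ be a smooth projective curve over $\Bbbk$. A \textbf{bundle} on $Z$ means a locally free subsheaf $V$ of rank two of the constant sheaf $\Bbbk(Z)^2$. For a nonzero $s\in\Bbbk(Z)^2$, let $\deg_Vs$ be the degree of the line subbundle of $V$ spanned by $s$. It is the sum over $v\in Z$ of the order of $s$ in the stalk $V_v$. Define
\[
\gamma_V(s):=2\deg_Vs-\deg V,\qquad \gap V:=\max\Big\{0,\ \max_{s\ne0}\gamma_V(s)\Big\}.
\]
The Frobenius pullback $F^*V$ is the bundle generated by the vectors $(A^p,B^p)$ with $(A,B)\in V$. The following standard facts are used.
\begin{enumerate}
\item[(B1)] If $s,s'$ are independent, then $\gamma_V(s)+\gamma_V(s')\le0$. Hence any $s$ with $\gamma_V(s)\ge0$ realises the gap, and a positive gap is realised on only one line.
\item[(B2)] The gap is unchanged by twisting with a line bundle, and the gap of a sum of two line bundles is the absolute difference of their degrees. Every bundle on $\PP^1$ is such a sum. Its gap is therefore doubled by pullback under a map of degree two, and multiplied by $p$ under $F^*$.
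\item[(B3)] If $V'\subset V$, then $0\le\deg_Vs-\deg_{V'}s\le\deg V-\deg V'$. Hence $|\gap V-\gap V'|\le\deg V-\deg V'$.
\end{enumerate}

\begin{definition}
A \textbf{model} consists of a map $\phi:Z\to\PP^1_t$ of degree one or two, unramified above $\infty$, and a bundle $W$ on $Z$. For integers $k,m\ge0$, let $W_{k,m}=W^\Theta_{k,m}$ be the subsheaf of those $(A,B)\in W$ satisfying
\begin{align*}
\ord_v(B)&\ge r_v+k\ord_v(P)&&\text{at each zero $v$ of $P$},\\
\ord_v(B\Theta-A)&\ge r_v+m&&\text{at each $v$ above $\infty$}.
\end{align*}
Here $r_v$ is the minimum of the left-hand side on $W_v$. In the second line, $\Theta$ denotes the given series in the completion $\Bbbk(\!(t^{-1})\!)$ of $\Bbbk(Z)$ at $v$.
\end{definition}

\noindent At each of these points, the completed stalk of $W$ has a basis $s_1,s_2$ such that $s_1$ is killed by the linear form in question. That of $W_{k,m}$ then has the basis $s_1,P^ks_2$ or $s_1,t^{-m}s_2$, respectively. Consequently the construction commutes with pullback from $\PP^1$, and
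\begin{equation}\label{eqn:frob}
\deg W_{k,m}=\deg W-(kd+m)\deg\phi,\qquad F^*\big(W^\Theta_{k,m}\big)=(F^*W)^{\Theta^p}_{pk,pm}.
\end{equation}

\subsection{Construction of the Height Function}\hfill\\
\noindent Note that $\Theta^p\notin\F_q(t)$, since a rational function with zero derivative is the $p$-th power of a rational function. Thus $\Theta$ is separable, and $\Theta^p$ generates the same field as $\Theta$.

\begin{theorem}\label{thm:H}
There is a unique function $H:[0,\infty)^2\to[0,\infty)$ such that
\begin{equation}\label{eqn:H}
H(px,py)=pH(x,y),\qquad |H(x,y)-H(x',y')|\le d|x-x'|+|y-y'|,
\end{equation}
and such that, in every model,
\begin{equation}\label{eqn:approx}
\gap W_{k,m}=\deg\phi\cdot H(k,m)+O(1)
\end{equation}
uniformly in $k$ and $m$. It depends only on $P$ and $\F_q(t,\Theta)$.
\end{theorem}

\begin{proof}
Let $W$ and $W'$ be bundles on the same curve. For a sufficiently large divisor $D$, one has $W_{k,m}(-D)\subset W'_{k,m}$ for all $k$ and $m$. By \eqref{eqn:frob}, the colength is independent of $(k,m)$. Hence $\gap W_{k,m}-\gap W'_{k,m}$ is bounded, by (B3). In view of (B2), it suffices to obtain \eqref{eqn:approx} for one model with $\deg\phi=1$. Fix such a model and put $g_\Theta(k,m)=\gap W^\Theta_{k,m}$.

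Every other generator of the field is of the form $\Theta'=\alpha\Theta+\beta$ with $\alpha,\beta\in\F_q(t)$ and $\alpha\ne0$. The automorphism $(A,B)\mapsto(\alpha A+\beta B,B)$ carries $W$ to some $W'$, and $W^\Theta_{k,m}$ to $(W')^{\Theta'}_{k,m}$. So $g_{\Theta'}-g_\Theta$ is bounded. Taking $\Theta'=\Theta^p$ and using \eqref{eqn:frob} gives
\[
g_\Theta(pk,pm)=p\,g_\Theta(k,m)+O(1).
\]
By (B3), $g_\Theta$ satisfies the Lipschitz bound in \eqref{eqn:H}. Therefore consecutive terms of the sequence $p^{-j}g_\Theta(\lfloor p^jx\rfloor,\lfloor p^jy\rfloor)$ differ by $O(p^{-j})$, uniformly in $(x,y)$. Its limit $H(x,y)$ has the required properties. Two functions satisfying \eqref{eqn:H} with bounded difference are equal. This gives both uniqueness and the last assertion.
\end{proof}

\subsection{The Height Function and Partial Quotients}\hfill\\
\noindent Let $0=D_{k,0}<D_{k,1}<\cdots$ be the degrees of the denominators of the convergents of $P^k\Theta$. Their successive differences are the degrees of the partial quotients. For $y\ge0$, put
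\[
\delta_k(y):=\dist\big(y,\{2D_{k,i}:i\ge0\}\big).
\]
Write $\dens$ for the asymptotic Lebesgue density of a subset of $[0,\infty)$. The set where $\delta_k>n$ meets $[2D_{k,i},2D_{k,i+1}]$ in measure $2\max\{D_{k,i+1}-D_{k,i}-n,0\}$, so
\begin{equation}\label{eqn:edens}
e_{k,n}=\dens\{y:\delta_k(y)>n\}.
\end{equation}

\begin{lemma}\label{lem:CF}
There is $n_0$ such that $|H(x,y+kd)-\delta_k(y)|\le n_0$ for all $x,y\ge0$, where $k=\lfloor x\rfloor$.
\end{lemma}

\begin{proof}
Both functions are Lipschitz, so it may be assumed that $x=k$ and that $y$ is an integer. Let $W$ be the bundle on $\PP^1$ that equals $\Bbbk[t]^2$ over the affine line, and whose stalk at $\infty$ is given by $\deg B\le0$ and $\deg(B\Theta-A)\le0$. It has degree zero. Put $m=y+kd$. For coprime polynomials $A,B$, the vector $s=(A,P^kB)$ has order zero in $W_{k,m}$ at every finite point. Hence
\[
\gamma_{W_{k,m}}(s)=\min\big\{y-2\deg B,\ -y-2\deg(BP^k\Theta-A)\big\}.
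\]
Choose $i$ with $2D_{k,i}\le y\le2D_{k,i+1}$, and let $A/B$ be the $i$-th convergent. Then $\deg(BP^k\Theta-A)=-D_{k,i+1}$, so the minimum equals $\delta_k(y)\ge0$. By (B1), $\gap W_{k,m}=\delta_k(y)$, and \eqref{eqn:approx} applies.
\end{proof}

\subsection{The Effect of Units}\hfill\\
\noindent Take $Z=C$, let $\Theta^\sigma$ be the conjugate of $\Theta$, and use the coordinates $g_+=B\Theta-A$ and $g_-=B\Theta^\sigma-A$ on $\Bbbk(C)^2$. The \textbf{standard model} is the bundle $V\cong\OO_C^2$ on which $g_+$ and $g_-$ are regular. The expansion of $\Theta^\sigma$ at $\infty_-$ is the series $\Theta$, and $g_+-g_-$ is a fixed multiple of $B$. Therefore
\begin{equation}\label{eqn:standard}
V_{k,m}=\big\{(g_+,g_-)\in\OO_C(-m\infty_+)\oplus\OO_C(-m\infty_-):\ g_+\equiv g_-\bmod P^k\big\}.
\end{equation}

\begin{lemma}\label{lem:unit}
If \eqref{eqn:unit} holds, then $H(x,y+N)=H(x,y)$ for $x\le\nu$, and $H(\nu,iN)\ge\nu d$ for all integers $i\ge0$. Moreover, \eqref{eqn:unit} has a solution with $\nu=1$.
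\end{lemma}

\begin{proof}
Let $Q$ be a power of $p$ and let $k\le\nu Q$, so that $f^Q\equiv1\bmod P^k$. The map $(g_+,g_-)\mapsto(f^Qg_+,g_-)$ carries $V_{k,m}(-NQ\infty_-)$ onto $V_{k,m+NQ}$, so these bundles have the same gap. Next, for $m=iNQ$, the vector $(f^{iQ},1)$ has order $-m$ in $V_{k,m}$ at $\infty_-$ and nonnegative order elsewhere. As $\deg V_{k,m}=-2m-2kd$, this gives $\gap V_{k,m}\ge2kd$. Dividing by $2Q$ and letting $Q\to\infty$ proves the first two claims.

The Jacobian of $C$ over $\Bbbk$ is a torsion group, so some nonconstant function has divisor supported on $\infty_\pm$. It is a unit at the zeros of $P$, and a power of it is congruent to $1$ modulo $P$.
\end{proof}

\section{Establishing Theorem \ref{thm:general}}\label{sec:general}
\noindent By Lemma \ref{lem:unit} and \eqref{eqn:H}, the function $H(x,\cdot)$ is periodic for every $x$. One may therefore define
\[
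\E(x):=\dens\{y:H(x,y)>0\}.
\]
By Theorem \ref{thm:H}, $\E(px)=\E(x)$, and $\E$ depends only on $P$ and the field. The lower bound comes from the following lemma.

\begin{lemma}\label{lem:lower}
Suppose that $0<2\nu d\le N$ and that $H(\nu,iN)\ge\nu d$ for all integers $i\ge0$. Then $\E(x)\ge\frac{4\nu d}{pN}$ for all $x>0$.
\end{lemma}

\begin{proof}
It may be assumed that $\frac\nu p\le x\le\nu$. Put $\rho=\max\{\frac{2\nu}p-x,0\}$. By \eqref{eqn:H}, $H(x,\cdot)$ is positive on the open intervals of radius $xd$ about the multiples of $N$. Since $H(\frac\nu p,\frac{iN}p)\ge\frac{\nu d}p$, it is also positive on those of radius $\rho d$ about the other multiples of $\frac Np$. These intervals are disjoint, because $2xd\le N$ and, when $\rho>0$, one has $2\rho d\le(x+\rho)d\le\frac Np$. Hence
\[
\E(x)\ge\frac{2d}N\big(x+(p-1)\rho\big)\ge\frac{2d}N(x+\rho)\ge\frac{4\nu d}{pN}.\qedhere
\]
\end{proof}

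\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $n\ge n_0$. Equation \eqref{eqn:edens} and Lemma \ref{lem:CF}, applied at $xp^j$, give
\begin{equation}\label{eqn:sandwich}
\dens\{y:H(x,y)>(n+n_0)p^{-j}\}\le e_{\lfloor xp^j\rfloor,n}\le\E(x).
\end{equation}
As $H(x,\cdot)$ is periodic, the left-hand side tends to $\E(x)$ as $j\to\infty$. This proves (1). It follows that $\limsup_ke_{k,n}=\sup\E$ and $\liminf_ke_{k,n}\le\inf\E$.

Take a sequence $k_i\to\infty$ realising the lower limit. Write $k_i=x_ip^{j_i}$ with $x_i\in[\frac1p,1]$, and pass to a subsequence with $x_i\to x$. The functions $H(x_i,\cdot)$ have a common period and converge to $H(x,\cdot)$. So \eqref{eqn:sandwich} and Fatou's lemma give $\liminf_ke_{k,n}\ge\E(x)$. Hence $\E$ attains its infimum, and this equals $\emin(\Theta,P)$.

Suppose that $\E=c$ almost everywhere. The proportion of $0\le k<p^j$ with $|e_{k,n}-c|\ge\varepsilon$ is the measure of $\{x\in(0,1):|e_{\lfloor xp^j\rfloor,n}-c|\ge\varepsilon\}$. It tends to zero by (1), so these $k$ have density zero. This proves (2).

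Finally, $f-1$ has $N$ zeros and $P$ has $2d$ zeros on $C$, counted with multiplicity. Hence $2\nu d\le N$, and (3) follows from Lemmas \ref{lem:unit} and \ref{lem:lower}.
\end{proof}

\section{Cells and Cross-Ratios}\label{sec:cells}
\noindent In this section $P=t$. The goal is to compute $H$ exactly for models of the following kind.

\begin{definition}
A model is \textbf{exact} if $Z\cong\PP^1$, $W\cong\OO_Z^2$, the map $\phi$ has degree two and is unramified above $0$ and $\infty$, and there is a single $\Bbbk(Z)$-linear automorphism carrying $(F^*W)^{\Theta^p}_{k,m}$ onto $W^\Theta_{k,m}$ for all $k\ge1$ and $m\ge0$.
\end{definition}

\noindent Fix an exact model. Choose a coordinate $u$ on $Z$ with $\phi^{-1}(\infty)=\{0,\infty\}$ and $\phi^{-1}(0)=\{1,\lambda\}$. Since $\deg W_{k,m}$ is even, $h(k,m):=\frac12\gap W_{k,m}$ is an integer. Exactness and \eqref{eqn:frob} give $h(pk,pm)=ph(k,m)$ for $k\ge1$. With \eqref{eqn:approx}, this yields
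\begin{equation}\label{eqn:Hh}
H(k,m)=h(k,m)\qquad(k\ge1).
\end{equation}

\subsection{The Invariant of a Corner}\hfill\\
\noindent A \textbf{cell} is a square $[k,k+1]\times[m,m+1]$ with $k,m\ge0$ integers. Its \textbf{corners} are identified with the four corresponding bundles. Let $V$ be a corner and let $v\in\{0,\infty,1,\lambda\}$. Exactly one adjacent corner $V'$ differs from $V$ at $v$. Let $\ell_v$ be the line in the fibre $V_v/\mathfrak m_vV_v$ given by the image of $V'_v$ if $V'\subset V$, and by the image of $\mathfrak m_vV'_v$ if $V'\supset V$. Up to a twist, the two adjacent corners are then the subsheaves of $V$ whose sections take values in $\ell_v$ at $v=0,\infty$, and at $v=1,\lambda$, respectively.

A corner is \textbf{balanced} if its gap is zero. It is then a twist of $\OO_Z^2$, so the four lines $\ell_v$ may be regarded as lines in $\Bbbk^2$.

\begin{definition}
If $V$ is balanced, $\ell_0\ne\ell_\infty$ and $\ell_1\ne\ell_\lambda$, then the \textbf{invariant} of the corner $V$ is
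\[
z:=\frac{[\ell_0,\ell_\lambda]\,[\ell_\infty,\ell_1]}{[\ell_0,\ell_1]\,[\ell_\infty,\ell_\lambda]}\in\PP^1(\Bbbk)\setminus\{1\},
\]
where the brackets are determinants of spanning vectors. In all other cases, $z:=1$.
\end{definition}

\begin{lemma}\label{lem:reflect}
Let a corner have invariant $z$. If $z=1$, then this corner or an adjacent one is unbalanced. If $z\ne1$, then both adjacent corners are balanced and have invariant $\lambda/z$.
\end{lemma}

\begin{proof}
It may be assumed that the corner is $\OO_Z^2$. If $\ell_0=\ell_\infty$ or $\ell_1=\ell_\lambda$, then an adjacent corner is a twist of $\OO\oplus\OO(-2)$. This proves the first claim.

Let $z\ne1$, and let $s_0,s_\infty\in\Bbbk^2$ span $\ell_0,\ell_\infty$. For $v=1,\lambda$, let $\alpha_vs_0+\beta_vs_\infty$ span $\ell_v$, so that $z=\alpha_1\beta_\lambda/(\beta_1\alpha_\lambda)$. The corner adjacent in the $m$-direction is a twist of
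\begin{equation}\label{eqn:split}
\OO(-[\infty])\,s_0\oplus\OO(-[0])\,s_\infty=\OO(-[\infty])\otimes\langle us_\infty,\ s_0\rangle,
\end{equation}
which is balanced. In the basis $us_\infty,s_0$, its lines at $0,\infty,1,\lambda$ are spanned by
\[
(1,0),\qquad(0,1),\qquad(\beta_1,\alpha_1),\qquad(\beta_\lambda/\lambda,\alpha_\lambda).
\]
Its invariant is therefore $\lambda/z$. This includes the case where the last two lines coincide, which happens exactly when $z=\lambda$. The other direction follows by symmetry: the involution $u\mapsto\frac{u-\lambda}{u-1}$ exchanges $0\leftrightarrow\lambda$ and $\infty\leftrightarrow1$, and this permutation preserves $z$.
\end{proof}

\begin{lemma}\label{lem:edge}
For an integer $k\ge1$, $\E(k)$ is the density of the integers $m$ with $h(k,m)+h(k,m+1)>0$.
\end{lemma}

\begin{proof}
If the sum is positive, then $H(k,\cdot)>0$ on $(m,m+1)$, by \eqref{eqn:H} and \eqref{eqn:Hh}. Suppose that it vanishes. Then $\ell_0\ne\ell_\infty$, so up to a twist $W_{k,m+1}\subset W_{k,m}$ is the inclusion of \eqref{eqn:split} in $\OO^2$. Let $Q$ be a power of $p$. By exactness, $W_{Qk,Qm+Q}\subset W_{Qk,Qm}$ is isomorphic to a twist of $\OO(-Q[\infty])\oplus\OO(-Q[0])\subset\OO^2$. The quotient is cyclic at each of the two points, so an intermediate bundle is determined by its colengths there. Hence, for $0\le i\le Q$, the bundle $W_{Qk,Qm+i}$ is a twist of $\OO(-i[\infty])\oplus\OO(-i[0])$ and is balanced. Thus $H(k,\cdot)$ vanishes on a dense subset of $[m,m+1]$, and so on all of it.
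\end{proof}

\subsection{Subdividing a Cell in Characteristic Two}\hfill\\
\noindent Assume now that $p=2$ and that $\lambda$ is a primitive cube root of unity. Let $(k',m')$ be a corner of the cell $[k,k+1]\times[m,m+1]$, with $k'\ge1$. The \textbf{child} at this corner is the cell contained in $[2k,2k+2]\times[2m,2m+2]$ that has $(2k',2m')$ as a corner.

\begin{lemma}\label{lem:child}
If $(k',m')$ has invariant $z$, then the corner $(2k',2m')$ of the child has invariant $z^2$.
\end{lemma}

\begin{proof}
All corners of the child have positive first coordinate. By exactness, the child may therefore be computed in the family $(F^*W)^{\Theta^2}_{k,m}$, where its corner $(2k',2m')$ is $F^*V$ with $V=W_{k',m'}$.

Let $v$ be one of the four points, with uniformiser $\varpi$. Choose a basis $s_1,s_2$ of $V_v$ such that $s_1$ spans $\ell_v$. The adjacent corner has basis $s_1,\varpi s_2$ or $\varpi^{-1}s_1,s_2$. Its pullback has basis $F^*s_1,\varpi^2F^*s_2$ or $\varpi^{-2}F^*s_1,F^*s_2$. Exactly one lattice lies strictly between this one and $F^*V_v$, and it determines the line spanned by $F^*s_1$. So the four lines of the child are the Frobenius pullbacks of the $\ell_v$. Finally, $F^*V$ is balanced if and only if $V$ is, and in that case the coordinates of the four lines are squared.
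\end{proof}

\noindent By Lemma \ref{lem:reflect}, if one corner of a cell has invariant outside $\{1,\lambda,\lambda^2\}$, then so do all four. Such a cell is called \textbf{regular}, and all other cells are called \textbf{critical}. The next lemma is the source of the retained mass.

\begin{lemma}\label{lem:critical}
The children of a regular cell are regular, and the children of a critical cell are critical. The cell $[k,k+1]\times[m,m+1]$ is critical if and only if $h>0$ at one of its corners or $h(2k+1,2m+1)>0$.
\end{lemma}

\begin{proof}
Squaring is a bijection of $\PP^1(\Bbbk)$ that preserves $\{1,\lambda,\lambda^2\}$, so the first claim follows from Lemma \ref{lem:child}. An unbalanced corner has invariant $1$, and $(2k+1,2m+1)$ is a corner of every child. This proves that the condition is sufficient.

Conversely, take a critical cell whose four corners are balanced. By Lemma \ref{lem:reflect}, no corner has invariant $1$, and hence none has invariant $\lambda$. So all have invariant $\lambda^2$, and a child has invariant $\lambda^4=\lambda$ at $(2k',2m')$. This corner is balanced, and its two neighbours are balanced with invariant $1$. By Lemma \ref{lem:reflect}, the remaining corner $(2k+1,2m+1)$ is unbalanced.
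\end{proof}

\begin{theorem}\label{thm:critical}
Suppose that the integers $m$ for which $[0,1]\times[m,m+1]$ is critical have density $\kappa$. Then $\E(x)\le\kappa$ for all $x>0$, with equality whenever $x\notin\Z[\frac12]$.
\end{theorem}

\begin{proof}
It may be assumed that $\frac12\le x\le1$. For $j\ge1$, the descendants of $[0,1]\times[m,m+1]$ in generation $j$, scaled by $2^{-j}$, tile the rectangle $[\frac12,1]\times[m,m+1]$.

If the cell is regular, then all corners of all its descendants are balanced. By \eqref{eqn:Hh} and continuity, $H$ vanishes on the rectangle. This proves the inequality.

Let the cell be critical and let $x\notin\Z[\frac12]$. The binary digits of $x$ are not eventually constant, so the fractional part of $2^jx$ lies in $[\frac14,\frac34]$ for infinitely many $j$. Fix such a $j\ge1$. By Lemma \ref{lem:critical}, each tile of generation $j$ has $H\ge2^{-j}$ at a corner or $H\ge2^{-j-1}$ at its centre. By \eqref{eqn:H}, $H(x,\cdot)$ is therefore positive on at least a quarter of every dyadic subinterval of $[m,m+1]$ of length $2^{-j}$. The zero set of $H(x,\cdot)$ thus has no Lebesgue density point in $(m,m+1)$, and so it has measure zero there.
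\end{proof}

\section{Escape of Mass Computations}\label{sec:comp}

\subsection{Conics}\hfill\\
\noindent Let $\Theta$ be as in Theorem \ref{thm:conic}, and let $\mu$ and $\lambda\mu$ be the roots of $X^2-bX+c$. Since only the field matters, it may be assumed that $\deg\Theta=-1$. With $u=\Theta/\mu$, one has
\[
t=\mu\,\frac{(u-1)(u-\lambda)}u.
\]
Thus $C$ is the $u$-line, and $\infty_+$ is the point $u=0$. The description \eqref{eqn:standard} is the same for $\Theta$ and for $\Theta^p$, so the standard model is exact. Moreover, \eqref{eqn:unit} holds with $f=u^N$ and $\nu=1$.

\begin{lemma}\label{lem:conic}\hfill
\begin{enumerate}
\item $h(1,m)>0$ if and only if $N\mid m$.
\item If $h(2,m)>0$, then $\lambda^m+\lambda^{-m}-2=m^2(\lambda+\lambda^{-1}-2)$.
\item Let $1\le k\le p$, and let $m_k\equiv1\pmod p$ and $m_k\equiv1-k\pmod N$. Then $h(k,m)>0$ whenever $m\equiv\pm m_k\pmod{pN}$.
\end{enumerate}
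\end{lemma}

\begin{proof}
The bundle $V_{k,m}$ has degree $-2(k+m)$, so it is unbalanced exactly when its twist by $(k+m-1)[\infty]$ has a nonzero section. By \eqref{eqn:standard}, this means that there are $A,B\in\Bbbk[u]$ of degree less than $k$, not both zero, with
\begin{equation}\label{eqn:pade}
u^mA\equiv B\pmod{(u-1)^k(u-\lambda)^k}.
\end{equation}
This gives (1) at once.

For (2), suppose first that $A$ vanishes at one of $1,\lambda$. Then so does $B$, and $B/A$ is a constant. This constant agrees with $u^m$ at that point, and agrees with it to second order at the other. Hence $\lambda^m=1$ and $p\mid m$, and the equation holds. Otherwise, the constant $\omega=AB'-A'B$ satisfies
\[
\omega=mA(1)^2=m\lambda^{m-1}A(\lambda)^2,\qquad(\lambda-1)\omega=(\lambda^m-1)A(1)A(\lambda).
\]
Eliminating $\omega$ gives $(\lambda^m-1)^2=m^2\lambda^{m-1}(\lambda-1)^2$, which is the stated equation.

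For (3), since $k\le p$, the solvability of \eqref{eqn:pade} depends only on $\pm m$ modulo $pN$. The $p$-th power $u^{m_k-1}$ is congruent to $1$ modulo $(u-1)^k$ and to $\lambda^{-k}$ modulo $(u-\lambda)^k$. A solution for $m=m_k$ is therefore
\[
A=\frac{\lambda^k(u-1)^k-(u-\lambda)^k}u,\qquad B=(u-1)^k-(u-\lambda)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conic}]
Lemmas \ref{lem:edge} and \ref{lem:conic}(1) give $\E(1)=\frac2N$, and hence the upper bound. For $p=2$, Theorem \ref{thm:general}(3) gives the matching lower bound. From now on, $p$ is odd and $N\ge4$.

\medskip\noindent\textbf{The lower bound.} It suffices to consider $1\le x\le p$. In this range, $y$ may be taken in $\R/pN\Z$, with $|y|$ denoting the distance to $0$. By Lemma \ref{lem:unit} and \eqref{eqn:H}, $H>0$ on the cone $|y|<x$. By Lemma \ref{lem:conic}, $H>0$ on the diamond $|x-k|+|y-m|<1$ for each of the centres
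\[
(k,m)=(1,iN)\ \ (0<i<p),\qquad(2,\pm m_2),\qquad\text{and, if $p\ge5$,}\quad(3,\pm m_3).
\]

These regions are pairwise disjoint. Indeed, a diamond misses the cone if $|m|\ge k+1$, which is clear for $k=1$. For $k=2,3$, the conditions $|m_k|\le k$ and $m_k\equiv1\pmod p$ force $m_k=1$, or else $p=3$ and $m_2=-2$. Both contradict the congruence modulo $N$. Next, two diamonds meet only if their centres are equal or adjacent. This does not happen, since $N\nmid m_2$, $m_2\not\equiv m_3\pmod N$, $m_2\not\equiv-m_3\pmod p$, and $2m_k\not\equiv0,\pm1\pmod{pN}$. The last assertion is seen modulo $p$, except for $2m_2\not\equiv-1$ when $p=3$, which is seen modulo $N$.

With $\Lambda_k(x)=\max\{1-|x-k|,0\}$, it follows that
\[
pN\,\E(x)\ge2x+2(p-1)\Lambda_1(x)+4\Lambda_2(x)+4\Lambda_3(x),
\]
where the last term is omitted if $p=3$. The right-hand side is linear between consecutive integers. It equals $2p$ at $x=1$ and $8$ at $x=2$. At $x=3$ it equals $6$ if $p=3$ and $10$ otherwise, and for $x\ge4$ it is at least $8$. Hence $pN\,\E(x)\ge\min\{2p,8\}$. For $p=3$, this matches the upper bound.

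\medskip\noindent\textbf{Equality for $p\ge5$.} Assume that the order of $p$ modulo $N$ exceeds $4\sqrt N$. Let $h(2,m)>0$, and suppose that $r:=m^2\bmod p$ is neither $0$ nor $1$. By the pigeonhole principle, there are integers $1\le i\le\sqrt N$ and $|j|\le\sqrt N$ with $j\equiv im\pmod N$. The point $(\lambda,\lambda^m)$ has more than $4\sqrt N$ conjugates over $\F_p$, and they all lie on both of the curves
\[
Y+Y^{-1}-2=r(X+X^{-1}-2),\qquad Y^i=X^j.
\]
Each component of the second curve has a parametrisation $(X,Y)=(c_1s^{b_1},c_2s^{b_2})$ with $b_1\ne0$. It is not contained in the first curve. Indeed, if $b_2=0$, then only one side of the first equation is constant, and if $b_2\ne0$, then the constant terms would give $r=1$. By B\'ezout's theorem on $\PP^1\times\PP^1$, the curves have at most $2(i+|j|)\le4\sqrt N$ common points, which is a contradiction.

So $r\in\{0,1\}$. By Lemma \ref{lem:conic}(2), either $pN\mid m$, or $m\equiv\pm1$ modulo each of $p$ and $N$. This leaves five classes modulo $pN$, three of which are $-1,0,1$. Lemma \ref{lem:edge} now gives $\E(2)\le\frac{4+2+2}{pN}$.
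\end{proof}

\begin{remark}\label{rem:known}
The $p$-Cantor series generates the field with $b=0$ and $c=-\frac14$, so $N=2$. Lemma \ref{lem:conic}(2) then leaves only $m\equiv-1,0,1\pmod{2p}$, whence $\E(2)\le\frac2p$. Theorem \ref{thm:general}(3) gives the opposite inequality, and the value $\frac2p$ of \cite{AR} is recovered. The Thue--Morse series generates the field with $b=c=1$ over $\F_2$, so $N=3$, and the value $\frac23$ of \cite{NSS} is recovered as well.
\end{remark}

\subsection{Elliptic Curves}\hfill\\
\noindent Let $p=2$ and $\Theta=\Psi_a$. The substitution $X=a(t+1)/t$, $Y=X\Theta$ identifies $C$ with $C_a$. Let $\pi:C_a\to\PP^1_t$ be the projection. It is ramified at the origin $O$, above $t=0$, and at the unique point $T=(0,0)$ of order two, above $t=1$. The point $\infty_+$ is $S=(a,0)$. As $R$, $S$ and $T$ are collinear, $S+T=-R$. Also $M\ge3$, since $R\ne O,T$.

\subsubsection{\textbf{An Exact Model on the Thue--Morse Curve}}\hfill\\
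\noindent The key step is to work on a double cover of the $t$-line that is different from $C_a$ and does not depend on $a$. Let $Z$ be the $\tau$-line, where
\[
\tau^2+\tau=\frac1{t+1}.
\]
The map $\phi:Z\to\PP^1_t$ is ramified only at $\tau=\infty$, above $t=1$. The points above $t=\infty$ are $\tau=0,1$, and those above $t=0$ are the two elements of $\F_4\setminus\F_2$. Thus $u$ is a multiple of $\tau/(\tau+1)$, and $\lambda$ is a primitive cube root of unity. Let $W\cong\OO_Z^2$ be the bundle on which $B$ and $A+\tau B$ are regular.

\begin{lemma}
This model is exact.
\end{lemma}

\begin{proof}
The bundle $F^*W$ is the one on which $B$ and $A+\tau^2B$ are regular. All the constants $r_v$ vanish, both for $W$ and for $F^*W$. Consider the automorphism $(A,B)\mapsto(\widetilde A,B)$, where $\widetilde A=A+w_aB$. Then
\[
B\Theta+\widetilde A=B\Theta^2+A,\qquad\widetilde A+\tau B=(A+\tau^2B)+\frac atB.
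\]
For $k\ge1$, the function $B/t$ is regular for every local section of $(F^*W)^{\Theta^2}_{k,m}$ or of $W^\Theta_{k,m}$. So the automorphism carries the former onto the latter.
\end{proof}

\begin{lemma}\label{lem:strip}
One has $h(1,m)>0$ if and only if $mR=O$, and $h(0,m)>0$ if and only if $mR=T$.
\end{lemma}

\begin{proof}
Let $k\in\{0,1\}$. The involution $\tau\mapsto\tau+1$, acting on each coordinate, preserves $W_{k,m}$. By (B1), a positive gap is realised on an invariant line, and hence by a vector $s=(A,B)\in\Bbbk(t)^2$.

On $\PP^1_t$, let $G=(\OO^2)_{k,m}$, and let $G'\subset G$ be given by $B(1)=0$. Their degrees are $-k-m$ and $-k-m-1$. Away from $t=1$, both pull back to $W_{k,m}$. Scale $s$ so that it has order zero in $G$ at $t=1$. Its order in $G'$ at $t=1$ and its order in $W$ at $\tau=\infty$ are then both $0$ if $B(1)=0$, and both $-1$ otherwise. Therefore $\deg_{W_{k,m}}s=\deg_Gs+\deg_{G'}s$. As $\gamma_{G'}(s)=\gamma_G(s)\pm1$, one obtains
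\[
\gamma_{W_{k,m}}(s)=\gamma_G(s)+\gamma_{G'}(s)-1=2\max\{\gamma_G(s),\gamma_{G'}(s)\}-2.
\]
Hence $h(k,m)>0$ if and only if $G$ or $G'$ has gap at least two.

The function $\Theta$ has simple poles at $O$ and $T$, and elsewhere $1,\Theta$ is a local integral basis. So the map $(A,B)\mapsto B\Theta+A$ gives isomorphisms
\[
G\cong\pi_*\OO\big((1-k)[O]+[T]-m[S]\big),\qquad G'\cong\pi_*\OO\big((1-k)[O]-m[S]\big).
\]
A bundle on $\PP^1$ has gap at least two exactly when some twist of it has both $H^0\ne0$ and $H^1\ne0$. On an elliptic curve, the only line bundle with both groups nonzero is the trivial one, and $\pi^*\OO(1)\cong\OO(2[O])$. Thus $\pi_*\OO(D)$ has gap at least two exactly when $D$ has even degree and sums to $O$ in the group law. Exactly one of the two divisors above has even degree. Since $S=T-R$, its sum is $mR$ if $k=1$, and $mR+T$ if $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
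Lemmas \ref{lem:edge} and \ref{lem:strip} give $\E(1)=\frac2M$. Since $H(1,iM)\ge1$ for all $i\ge0$, Lemma \ref{lem:lower} gives $\E\ge\frac2M$ everywhere. Hence $\emin(\Psi_a,t)=\frac2M$.

By Lemmas \ref{lem:critical} and \ref{lem:strip}, the cell $[0,1]\times[m,m+1]$ is critical exactly when
\[
mR\in\{O,T\},\qquad\text{or}\qquad(m+1)R\in\{O,T\},\qquad\text{or}\qquad(2m+1)R=O.
\]
If $M$ is even, then $T=\frac M2R$, and this means that $m\equiv0,-1\pmod{\frac M2}$. If $M$ is odd, it means that $m\equiv0,-1,\frac{M-1}2\pmod M$. The density $\kappa$ is $\frac4M$ in the first case and $\frac3M$ in the second. By Theorem \ref{thm:critical}, $\E\le\kappa$ everywhere, with equality almost everywhere. Theorem \ref{thm:general}(2) completes the proof.
\end{proof}

\subsubsection{\textbf{The Order of} $R$}\hfill

\begin{lemma}\label{lem:order}
For each $m\ge1$, at most $\frac{m^2}4$ values $a\in\Bbbk^\times$ satisfy $mR=O$. For each $N\ge2$, there is $a\in\Bbbk^\times$ for which $R$ has order exactly $2N$.
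\end{lemma}

\begin{proof}
Define $\xi_m,\eta_m\in\F_2[a]$ by $\xi_1=\eta_1=1$ and
\begin{align*}
\xi_{2m}&=\xi_m^4+a\eta_m^4,&\eta_{2m}&=\xi_m^2\eta_m^2,\\
\xi_{2m+1}&=\xi_m^2\xi_{m+1}^2+a\eta_m^2\eta_{m+1}^2,&\eta_{2m+1}&=\xi_m^2\eta_{m+1}^2+\xi_{m+1}^2\eta_m^2.
\end{align*}
By induction, $\xi_m(0)=1$, $\deg\xi_m=\lfloor m^2/4\rfloor$ and $\eta_m\ne0$, and $\deg\eta_m\le\deg\xi_m$ with equality exactly when $m$ is odd. For points $R_1,R_2\in C_a$ with abscissae $X_1,X_2$, the group law gives
\[
X(2R_1)=\Big(\frac{X_1^2+a}{X_1}\Big)^2,\qquad X(R_1+R_2)\,X(R_1-R_2)=\Big(\frac{X_1X_2+a}{X_1+X_2}\Big)^2.
\]
As $X(R)=1$, it follows that $X(mR)=(\xi_m/\eta_m)^2$ over $\F_2(a)$. The curve is smooth for all $a\ne0$, so this identity specialises to every $a\in\Bbbk^\times$ at which $\xi_m$ and $\eta_m$ do not both vanish.

By induction, they never both vanish. For even indices this is immediate. If $\eta_{2m+1}=0$ at $a$, then $(\xi_m:\eta_m)=(\xi_{m+1}:\eta_{m+1})$. So $(2m+1)R=O$, and $\xi_{2m+1}$ is a nonzero multiple of $\xi_{2m}$. The latter is nonzero because $X(2mR)=X(-R)=1$. Thus $mR=O$ exactly when $\eta_m=0$, which proves the first claim, and $mR=T$ exactly when $\xi_m=0$.

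The roots of $\xi_m$ are simple. Indeed, $\xi_{2m}'=\eta_m^4$, so a multiple root of $\xi_{2m}$ would be a common root of $\xi_m$ and $\eta_m$. Similarly, $\xi_{2m+1}'=\eta_m^2\eta_{m+1}^2$, so at a multiple root of $\xi_{2m+1}$ one would have $\{mR,(m+1)R\}=\{O,T\}$. This is impossible as $R\ne T$.

Hence $NR=T$ for exactly $\lfloor N^2/4\rfloor$ values of $a$. For each of them, $R$ has order $2N/r$ for some odd $r\mid N$, and then $(N/r)R=T$. The number of values with $r>1$ is at most
\[
\sum_{r\ge3\text{ odd}}\frac{N^2}{4r^2}<\frac{N^2}{16}<\left\lfloor\frac{N^2}4\right\rfloor.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\hfill\\
\noindent The passage from $t$ to a general $P$ uses the transference argument of \cite[Section 2]{AR}, which works over any $\F_q$. The substitution $t\mapsto P(t)$ is an embedding of $\F_q(\!(t^{-1})\!)$ in itself that sends polynomials to polynomials and multiplies degrees by $d$. So the partial quotients of $P^k\,\Theta(P(t))$ are those of $t^k\Theta$ evaluated at $P$, and
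\[
e_{k,n}\big(\Theta(P(t)),P\big)=e_{k,n/d}(\Theta,t).
\]
All three kinds of escape of mass are therefore preserved, and it suffices to treat $P=t$.

For (1), use Lemma \ref{lem:order} to choose $a$ with $M=2N$. Then apply Theorem \ref{thm:elliptic} over any finite field containing $a$.

For (2), let $\lambda\in\Bbbk^\times$ have order $N$. As $q\equiv\pm1\pmod N$, the element $c=(\lambda+\lambda^{-1}+2)^{-1}$ lies in $\F_q$, and the roots of $X^2-X+c$ have ratio $\lambda^{\pm1}$. When $N$ runs through the powers of two, the order of $p$ modulo $N$ is at least a positive constant times $N$, so it eventually exceeds $4\sqrt N$. Theorem \ref{thm:conic} now applies.

For (3), the same construction with $N=q+1$ gives $\emin(\Theta,t)\le\frac2{q+1}$. Finally, let $q$ be even, and choose $a\in\F_q^\times$ for which $M$ is largest. By Lemma \ref{lem:order},
\[
q-1\le\sum_{m=1}^M\frac{m^2}4\le\frac{M^3}4.
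\]
Hence $M\ge q^{1/3}$, and Theorem \ref{thm:elliptic} gives $\emax(\Psi_a,t)\le4q^{-1/3}$.\qed

\end{document}
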